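\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Cg}{\mathcal{C}_g}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PE}{\mathbb{P}\mathbb{E}^k_g}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[$k$-canonical divisors through Weierstrass points]
{$k$-canonical divisors through Weierstrass points via a Vandermonde determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H10, 14H55 (primary), 14H51 (secondary)}
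\keywords{Projectivized Hodge bundles, Weierstrass points, Wronskians, divisor classes}

\begin{abstract}
We give a short proof of the formula of Gheorghita and Tarasca for the class
of the divisor of $k$-differentials that vanish at a Weierstrass point, for all
$k\geq 1$ and $g\geq 2$. One Vandermonde determinant, evaluated at a separating
node, replaces both Cukierman's formula for the Weierstrass divisor and the
appeal to limit linear series.
\end{abstract}

\maketitle

\section{Introduction}

By computing a Wronskian at a node, we determine the class of a natural divisor
in the moduli space of $k$-canonical divisors. Let $\pi\colon\Cg\to\ov{\M}_g$ be
the universal stable curve and $\omega_\pi$ its dualizing sheaf. Write $\PE$ for
the bundle of lines in $\E^k_g:=\pi_*(\omega_\pi^{\otimes k})$. Its points are
pairs $(C,\mu)$, with $\mu$ a nonzero section of $\omega_C^{\otimes k}$ up to
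scale. Let $\W^k_g\subset\PE$ be the set of pairs in which $C$ is smooth and some
zero of $\mu$ is a Weierstrass point. The following result is due to Gheorghita
\cite{Gh} for $k=1$, and to Gheorghita and Tarasca \cite[Theorem~1]{GT} in general.

\begin{thm}\label{thm:main}
Let $k\geq1$ and $g\geq2$. In $\Pic_{\mathbb Q}(\PE)$, the closure of $\W^k_g$
has class
\begin{multline*}
\left[\ov{\W}^k_g\right]=-g(g^2-1)\,\eta+k(6g^2+4g+2)\,\lambda
-k\binom{g+1}{2}\delta_0\\
-\sum_{i=1}^{\lfloor g/2\rfloor}k(g+3)\,i(g-i)\,\delta_i .
\end{multline*}
\end{thm}

In this formula $\eta=c_1(\OO_{\PE}(-1))$, while $\lambda=c_1(\E^1_g)$ and the
boundary classes $\delta_i$ come from $\ov{\M}_g$.

The proof rests on one observation. Let $xy=t$ be the smoothing of the node in a
general union of two curves of genera $a$ and $b$. Then the Hodge bundle has a
frame which near the node, up to units, is
\[
x,\;x^2,\dots,x^a,\;y,\;y^2,\dots,y^b\qquad\text{times}\qquad dx/x .
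\]
These monomials are eigenfunctions of $x\partial_x-y\partial_y$ with distinct
eigenvalues. By Vandermonde, the Wronskian of the frame is their product times a
unit. The exponents in the product give the coefficient of $\delta_i$. The unit
shows that no Weierstrass point tends to the node. As a result,
$\ov{\W}^k_g$ is cut out in codimension one by the equation $\prod_P\mu(P)=0$,
where $P$ runs over the Weierstrass points or their limits.

The same equation is available for other Brill-Noether special points. Fix
$\mathbf a\colon 0\leq a_0<\dots<a_r\leq d$ with
\[
g-(r+1)(g-d+r)-\sum_{i=0}^r(a_i-i)=-1,
\]
and let $\M^{\mathbf a}_{g,d}\subset\M_{g,1}$ be the locus of pointed curves
carrying a $\mathfrak g^r_d$ with vanishing sequence at least $\mathbf a$ at the
point. By \cite{EH3}, the closure $Z\subset\ov{\M}_{g,1}=\Cg$ of its divisorial
component has class $c\,\mathcal{BN}_g+c'\,\mathcal W_g$ for some
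$c,c'\in\mathbb Q$. Here $\mathcal{BN}_g$ is the Brill-Noether class, pulled back
from $\ov{\M}_g$, and $\mathcal W_g$ is the class of the Weierstrass divisor.
For any effective divisor $Z\subset\Cg$, let $\ov{\HH}_Z\subset\PE$ be the reduced
divisorial part of the closure of
\[
\{(C,\mu)\mid C\text{ is smooth and $\mu$ has a zero in }Z\cap C\}.
\]
We recover the following case of \cite[Corollary~1]{GT}.

\begin{cor}\label{cor:BN}
Let $k\geq1$ and $g\geq3$, and suppose that the pointed Brill-Noether divisor $Z$
dominates $\ov{\M}_g$. Then
\[
\left[\ov{\HH}_Z\right]=2k(g-1)\,c\;\mathcal{BN}_g+c'\left[\ov{\W}^k_g\right].
\]
\end{cor}

Theorem~\ref{thm:main} has several earlier proofs. The one in \cite{Gh} uses test
curves and the incidence variety compactification. In \cite{GT} the class is found
once from five test families, and once by intersecting the Weierstrass divisor with
an incidence divisor and ruling out boundary components by a theorem on limit
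linear series. Van der Geer and Kouvidakis \cite[Appendix]{GK} obtain it from a
cycle computation with the $k$-canonical map. As far as we know, each of these
proofs takes as an input Cukierman's formula for $\mathcal W_g$ \cite{Cu}.
For $k=1$ it also matters that Weierstrass points stay away from a general
separating node, because that node is a base point of $|\omega_C|$. This is usually
shown by finding the limit canonical series on both components and counting their
ramification points, as in \cite[Proposition~3.1]{CEG2}. We assume neither result.
Both follow from Proposition~\ref{prop:node}, which is proved by Riemann-Roch and
the determinant described above. All values of $k$ and $g$ are treated together.

The tools themselves are not new. The relative Wronskian goes back to Arakelov
\cite{Ar}, and its boundary multiplicities to Cukierman \cite{Cu}. Twisting by a
component of a fiber is the basic device of \cite{EH1}; for the extreme twist, our
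count of sections appears in the proof of \cite[Proposition~3.1]{CEG2}. At a smooth
point the Vandermonde computation is classical (see \cite[\S2]{dJ}), and related
computations with slopes occur in non-Archimedean geometry \cite{Am,AGR}.
Lemma~\ref{lem:norm} recasts the push-forward in the first proof of \cite{GT} as a
norm. The simplification comes from using all the intermediate twists at once and
evaluating the Wronskian at the node itself. The extremality theorem of \cite{GT}
is a separate result, which we do not discuss.

\section{Background on Wronskians and norms}\label{sec:background}

We work over $\mathbb C$ with the smooth stacks $\ov{\M}_g$, $\Cg$ and $\PE$, and
make local computations on Kuranishi families. Set
\[
\psi:=c_1(\omega_\pi),\qquad N:=\binom{g+1}{2}.
\]
Besides Riemann-Roch and Grauert's theorem on base change, the proof of
Theorem~\ref{thm:main} uses two classical facts. The first is Mumford's relation
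\cite[\S5]{Mu}:
\begin{equation}\label{eq:mumford}
\pi_*(\psi^2)=12\lambda-\sum_{i=0}^{\lfloor g/2\rfloor}\delta_i .
\end{equation}
The second is that a general smooth curve of genus $g$ has $g^3-g$ distinct
Weierstrass points; see for instance \cite[Corollary~3.3]{CEG1}.

\subsection{The Wronskian}
A local generator $\tau$ of $\omega_\pi$ defines a derivation $D$ by
$df=(Df)\,\tau$, where $d\colon\OO_{\Cg}\to\Omega_\pi\to\omega_\pi$ is the relative
differential. Given a local frame $\alpha_1,\dots,\alpha_g$ of $\E^1_g$, write
$\alpha_j=f_j\tau$ and put
\[
\Wr:=\det\left(D^mf_j\right)_{0\leq m<g,\;1\leq j\leq g}\cdot
\tau^{\otimes N}\otimes(\alpha_1\wedge\dots\wedge\alpha_g)^{-1}.
\]
This is independent of the frame, since $D$ kills functions on the base. It is also
independent of $\tau$: passing to $u\tau$ multiplies row $m$ by $u^{-m-1}$ modulo
the earlier rows. So $\Wr$ is a global section of a line bundle of class
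$N\psi-\lambda$ on $\Cg$.

Linearly independent holomorphic functions on a disc have nonzero Wronskian. Hence
$\Wr$ has finitely many zeros on every irreducible fiber of $\pi$. On a smooth
fiber these zeros are the Weierstrass points.

\subsection{The norm}
Let $f\colon Y\to S$ be finite and flat, with $S$ smooth, and let $s$ be a section
of a line bundle $L$ on $Y$. The \emph{norm} of $s$ is the determinant of the
multiplication map $s\colon f_*\OO_Y\to f_*L$. It commutes with base change, and it
is a section of a line bundle of class $f_*(c_1(L)\cap[Y])$; see \cite[\S1.4]{Fu}.
When $S$ is a point, the multiplication map is triangular in a suitable basis, so
the norm is $\prod_{P\in Y}s(P)^{m_P}$, with $m_P$ the length of $Y$ at $P$.

\section{The Wronskian at a node and the divisor classes}

Let $C=C_1\cup_qC_2$ be the union of smooth curves of genera $a,b\geq1$, with
$a+b=g$. Let $X\to B$ be its Kuranishi family over a small polydisc, and let $t=0$
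be the locus of singular fibers. The preimage of this locus is a sum $X_1+X_2$ of
two smooth irreducible divisors, with $C_i\subset X_i$. Near $q$, the family has
equation $xy=t$, with
\[
X_1=\{y=0\},\qquad X_2=\{x=0\},
\]
and $\omega_\pi$ is generated by $\tau=dx/x=-dy/y$. Call $C$ \emph{ordinary} if $q$
is a Weierstrass point of neither $C_1$ nor $C_2$. (This is no condition on a
component of genus one.) The heart of the proof is the following statement.

\begin{proposition}\label{prop:node}
If $C$ is ordinary, then near $q$ the Wronskian is
\[
\Wr=x^{\binom{a+1}{2}}\,y^{\binom{b+1}{2}}\cdot(\text{unit}).
\]
\end{proposition}

To pass from $\Cg$ to $\PE$ we use:

\begin{lemma}\label{lem:norm}
Let $Z\subset\Cg$ be an effective divisor of degree $n$ on the fibers of $\pi$.
Assume that:
\begin{itemize}
\item[(a)] for all $C$ outside a closed subset of $\ov{\M}_g$ of codimension at
least two, $Z\cap C$ is finite and contains no separating node;
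\item[(b)] for general $C$, the set $Z\cap C$ consists of $n$ points with distinct
images under the canonical map.
\end{itemize}
Then $\left[\ov{\HH}_Z\right]=k\,\pi_*(\psi\cdot[Z])-n\,\eta$ for every $k\geq1$.
\end{lemma}

We first deduce the results of the introduction from these two statements.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\operatorname{div}(\Wr)=Z+V$, where $V$ collects the components lying over
the boundary of $\ov{\M}_g$. Then $\ov{\HH}_Z=\ov{\W}^k_g$, and $Z$ has degree
$n=N(2g-2)=g^3-g$ on the fibers.

On an irreducible fiber $\Wr$ has finitely many zeros. So $Z$ meets such a fiber in
a finite set, and $V$ has no component over $\Delta_0$. Around an ordinary
reducible fiber, Proposition~\ref{prop:node} gives
\begin{equation}\label{eq:V}
V=\binom{b+1}{2}X_1+\binom{a+1}{2}X_2\qquad\text{and}\qquad q\notin Z .
\end{equation}
Since $q$ lies on both $C_1$ and $C_2$, neither of them is contained in $Z$. The
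general curve in each $\Delta_i$ with $i\geq1$ is ordinary, so (a) holds.
Condition (b) holds as well. Indeed, a general curve has $n$ distinct Weierstrass
points, and its canonical map is an embedding if $g\geq3$, and a double cover
ramified at these points if $g=2$. Lemma~\ref{lem:norm} therefore yields
\begin{equation}\label{eq:class}
\left[\ov{\W}^k_g\right]
=k\,\pi_*\big(\psi\cdot(N\psi-\lambda-[V])\big)-(g^3-g)\,\eta .
\end{equation}

The class $\psi$ has degree $2a-1$ on $C_1$ and $2b-1$ on $C_2$. Taking
$(a,b)=(i,g-i)$ in \eqref{eq:V}, we see that for $i\geq 1$ the coefficient of
$\delta_i$ in $\pi_*(\psi\cdot[V])$ is
\[
(2a-1)\binom{b+1}{2}+(2b-1)\binom{a+1}{2}=(g+3)\,ab-N .
\]
The equality uses $N=\binom{a+1}{2}+\binom{b+1}{2}+ab$. By \eqref{eq:mumford}, the
push-forward in \eqref{eq:class} is thus
\[
\big(12N-(2g-2)\big)\lambda-N\delta_0
-\sum_{i=1}^{\lfloor g/2\rfloor}(g+3)\,i(g-i)\,\delta_i .
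\]
As $12N-(2g-2)=6g^2+4g+2$, this is the asserted formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BN}]
The divisor $Z$ is irreducible and dominant, so its fibers are finite outside
codimension two. Under $\Cg=\ov{\M}_{g,1}$, a general separating node corresponds
to two general pointed curves joined by a rational bridge that carries the marked
point. Such a curve is not in the closure of $\M^{\mathbf a}_{g,d}$, by the pointed
Brill-Noether theorem \cite[Theorem~1.1]{EH2}. This gives (a). Condition (b) holds
because $Z$ is reduced and the general curve is canonically embedded. The formula
of Lemma~\ref{lem:norm} is linear in $[Z]$. It sends $\mathcal W_g$ to
$\big[\ov{\W}^k_g\big]$, and it multiplies a class pulled back from $\ov{\M}_g$ by
$k(2g-2)$.
\end{proof}

It remains to prove the proposition and the lemma.

\begin{proof}[Proof of Proposition~\ref{prop:node}]
Fix $1\leq j\leq a$ and let $L:=\omega_\pi(-jX_2)$. Since $X_1+X_2$ is principal,
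\[
L|_{C_1}\cong\omega_{C_1}\big(-(j-1)q\big),\qquad
L|_{C_2}\cong\omega_{C_2}\big((j+1)q\big).
\]
These bundles have $h^0$ equal to $a-j+1$ and $b+j$, and $q$ is a base point of
neither. For the first this holds because $q$ is not a Weierstrass point of $C_1$,
and for the second by Riemann-Roch. So $L|_C$ has a section that is nonzero at $q$,
and
\[
h^0(L|_C)=(a-j+1)+(b+j)-1=g .
\]
On the smooth fibers, which are dense, $L$ is the canonical bundle and again
$h^0=g$. By semicontinuity $h^0=g$ on all fibers near $C$. By Grauert's theorem the
section extends to $X$, after shrinking $B$. Viewed as a section of $\omega_\pi$,
the extension has the form
\[
\alpha_j=x^ju_j\,\tau,\qquad u_j(q)\neq0\qquad(1\leq j\leq a).
\]
Exchanging the two components gives sections
\[
\beta_j=y^jv_j\,\tau,\qquad v_j(q)\neq0\qquad(1\leq j\leq b).
\]
The $\alpha_j$ vanish on $C_2$ and have distinct orders at $q$ on $C_1$, and
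symmetrically for the $\beta_j$. These $g$ sections are therefore independent on
$C$, and form a local frame of the Hodge bundle.

The derivation defined by $\tau$ is $D=x\partial_x-y\partial_y$. Hence
\[
D^m(x^ju_j)=x^j\,(D+j)^mu_j,\qquad D^m(y^jv_j)=y^j\,(D-j)^mv_j .
\]
Taking the factors $x^j$ and $y^j$ out of the columns of the Wronskian matrix
produces the monomial $x^{\binom{a+1}{2}}y^{\binom{b+1}{2}}$. The vector field $D$
vanishes at $q$, so the remaining entries take the values $j^mu_j(q)$ and
$(-j)^mv_j(q)$ there. Up to the nonzero factors $u_j(q)$ and $v_j(q)$, their
determinant at $q$ is the Vandermonde determinant of the distinct numbers
$1,\dots,a,-1,\dots,-b$. It is nonzero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Removing a subset of codimension two does not affect divisor classes. We may
therefore work over an open $U\subset\ov{\M}_g$ whose curves satisfy the condition
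in (a) and have at most one node.

For such a curve $C$, the only possible base point of $|\omega_C|$ is a separating
node. Indeed, the canonical system of a smooth component has no base points. If $C$
is irreducible and nodal, then $|\omega_C|$ is a complete system of degree $2(g-1)$
on the normalization, which has genus $g-1$, so it has no base points either.
Taking $k$-th powers of differentials, we see that $\mu\mapsto\mu(P)$ is a nonzero
linear form on $H^0(\omega_C^{\otimes k})$ for each $P\in Z\cap C$. In the same way,
points with distinct canonical images give non-proportional forms.

The Cartier divisor $Z$ contains no component of a fiber over $U$, so it is finite
and flat of degree $n$ over $U$. On $Z\times_U\PE$, the tautological
$k$-differential is a section of $\omega_\pi^{\otimes k}\otimes\OO_{\PE}(1)$. Its
norm is a section of a line bundle on $\PE|_U$ of class
$k\,\pi_*(\psi\cdot[Z])-n\,\eta$. On the fiber over $C$, the norm is
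\begin{equation}\label{eq:product}
\mu\longmapsto\prod_{P\in Z\cap C}\mu(P)^{m_P},
\end{equation}
where $m_P$ is the length of $Z\cap C$ at $P$.

This polynomial is nonzero for every $C$ in $U$. Thus the zero divisor $R$ of the
norm contains no fiber of the projective bundle $\PE|_U\to U$, and so every
component of $R$ dominates $U$. By \eqref{eq:product}, $R$ then has the same support
as $\ov{\HH}_Z$ over $U$. For general $C$, condition (b) makes \eqref{eq:product} a
product of $n$ pairwise non-proportional linear forms. Hence $R$ is reduced, and
$R=\ov{\HH}_Z$ over $U$.
\end{proof}

\end{document}
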